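\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Clop}{Clop}
\newcommand{\Conc}{\operatorname{Con_c}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}

\title{Patching and congruence-preserving extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite lattice can be enlarged, without changing its congruences, to a lattice in which any two congruences commute. This is known to fail for some lattices of cardinality $\aleph_1$, and the countable case has remained open. We answer it in the negative: the free lattice on three generators has no congruence-permutable congruence-preserving extension. We also determine exactly where the obstruction occurs. For a countable distributive semilattice $S$, all countable lattices having $S$ as their semilattice of compact congruences admit such an extension if, and only if, $S$ is a lattice. Both results come from reading the commutation of congruences as the patching of sections.
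\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An extension $L$ of a lattice $K$ is \emph{congruence-preserving} if every congruence of $K$ extends to $L$ in exactly one way. Such extensions improve the structure of a lattice while keeping its congruence lattice fixed. One of the most basic improvements is to make the congruences commute. This property follows from relative or sectional complementation, and it is what makes a distributive lattice of congruences the source of a sheaf representation \cite{Wolf,GvG}.

The purpose of this paper is to decide \emph{whether every countable lattice has a congruence-permutable congruence-preserving extension}, and to identify the congruence lattices for which such an extension always exists.

Gr\"atzer and Schmidt \cite{GS} proved that every finite lattice has a sectionally complemented congruence-preserving extension. Relatively complemented ones were obtained by Gr\"atzer, Lakser and Wehrung \cite{GLW} for unions of countable chains of lattices with finitely many congruences, and by Wehrung \cite{W03} for lattices whose compact congruences are closed under intersection. In the other direction, the free lattice on $\aleph_2$ generators does not even share its congruence lattice with a congruence-permutable lattice \cite{PTW,TW01}. The question for smaller lattices is among the problems surveyed in \cite{TWsurvey}. Gillibert and Wehrung \cite[Ch.~5]{GW} proved that, in any non-distributive variety of lattices, the free lattice on $\aleph_1$ generators has no congruence-permutable congruence-preserving extension; see also \cite{Gil}. Their method needs an uncountable set of generators, and to our knowledge the countable case has been open since.

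Our starting point is the work of Gehrke and van Gool \cite{GvG} on soft sheaves over stably compact spaces. Two facts drive their correspondence. Commutation of two congruences means that sections over two compact sets can be \emph{patched}, and an equation that holds on a compact set \emph{spreads} to a neighbourhood of it. We apply these facts to a lattice whose spectrum is not stably compact, so that a sequence of quotients may approach two unrelated quotients at once. In each of the two limits we choose a pre-fixed point of a polynomial $t$. Patching merges them into one element $s$, and the inequality $t(s)\leq s$ then spreads to almost all quotients in the sequence. There it bounds all iterates of $t$ simultaneously, and we arrange for this to be impossible. The use of one pre-fixed point to encode infinitely many inequalities is borrowed from the work of Kowalski and Metcalfe on coherence \cite{KM}. The iteration itself runs along the classical herringbone pattern; see, e.g., \cite{PS}.

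This yields our main result (Theorem~\ref{thm:main}): \emph{the free lattice on three generators has no congruence-permutable congruence-preserving extension}. The number three is optimal.

Our second result is a converse to Wehrung's theorem (Theorem~\ref{thm:char}): \emph{a countable distributive semilattice $S$ is a lattice if, and only if, every countable lattice with compact congruence semilattice $S$ has a congruence-permutable congruence-preserving extension}. The closest earlier statement is due to T\r{u}ma and Wehrung \cite{TW02}, who showed that $S$ is a lattice if all homomorphisms into $S$ from compact congruence semilattices of lattices can be lifted. In that result the lattices may be of any size and their congruence lattices are unrestricted. In ours they are countable and have the prescribed congruence lattice.

Section~\ref{sec:prelim} collects background on congruences of lattices. In Section~\ref{sec:main} we derive the obstruction and exhibit it in the free lattice. In Section~\ref{sec:spectrum} we realize it over an arbitrary countable distributive semilattice that is not a lattice. Section~\ref{sec:applications} draws consequences for soft sheaves and for complemented extensions.

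\section{Congruence lattices}\label{sec:prelim}

We begin by fixing notation and recording four constructions of lattices. They are standard in kind, and we prove what we use.

Lattices need not be bounded, and \emph{semilattice} means join-semilattice with zero. For a lattice $K$, the congruence lattice $\Con K$ is algebraic and distributive. Its compact elements are the finitely generated congruences. They form a semilattice $\Conc K$, and $\Con K$ is isomorphic to the ideal lattice $\Id(\Conc K)$. A semilattice $S$ is \emph{distributive} if $\Id S$ is distributive. It is a lattice if, and only if, $\dn\alpha\cap\dn\beta$ is a principal ideal for all $\alpha,\beta\in S$. The functor $\Conc$ preserves direct limits, and every congruence of a finite product of lattices is a product of congruences of the factors. A general reference is \cite{Gra}.

We write $\Theta(a,b)$ for the congruence generated by $(a,b)$, and $\Theta^+(a,b):=\Theta(a\vee b,b)$ for the least congruence modulo which $a\leq b$. A lattice is \emph{congruence-permutable} if any two of its congruences commute.

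If $L$ is a congruence-preserving extension of $K$, then restriction is a meet-preserving bijection from $\Con L$ to $\Con K$. It is therefore an isomorphism, and in particular it preserves compactness. We denote its inverse by $\theta\mapsto\overline\theta$. The positive half of Theorem~\ref{thm:char} is the following known result.

\begin{theorem}[Wehrung \cite{W03}]\label{thm:wehrung}
If $\Conc K$ is a lattice, then $K$ has a relatively complemented congruence-preserving extension.
\end{theorem}

Our first construction describes a lattice by rules. A \emph{rule} on a set $J$ is an expression $\Gamma\to j$, with a finite set of \emph{premises} $\Gamma\subseteq J$ and a \emph{conclusion} $j\in J$. A set $T\subseteq J$ is \emph{closed} under this rule if $\Gamma\subseteq T$ implies $j\in T$. The sets closed under a given family of rules form a lattice, in which the meet is the intersection and the join is the closure of the union.

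\begin{lemma}\label{lem:rules}
Let $J'\subseteq J$ contain the premises of every rule whose conclusion lies in $J'$. Then the relation $T\cap J'=T'\cap J'$ is a congruence of the lattice of closed sets.
\end{lemma}
\begin{proof}
Compatibility with meets is clear. A derivation of a point of $J'$ involves only points of $J'$. Hence $(T_1\vee T_2)\cap J'$ depends only on $(T_1\cup T_2)\cap J'$.
\end{proof}

Next, let $A$ be a lattice with zero. Form $A^+$ by adjoining a new top element $1$ and, for each $a\in A$, three new coatoms $m_a^1,m_a^2,m_a^3$. The elements strictly below $m_a^i$ are, by definition, those of $\dn a$. In particular, $\{0\}^+$ is the diamond $M_3$.

\begin{lemma}\label{lem:simple}
The poset $A^+$ is a simple lattice which contains $A$ as an ideal.
\end{lemma}
\begin{proof}
For $b\in A$, we have $b\wedge m^i_a=b\wedge a$, and $b\vee m_a^i=1$ unless $b\leq a$. Distinct coatoms $m_a^i$ and $m_b^j$ have meet $a\wedge b$ and join $1$. Meets and joins in $A$ are unchanged. Thus $A^+$ is a lattice with ideal $A$.

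Let a congruence identify $s<s'$. We claim that it identifies some coatom $m$ with $1$. This is clear if $s$ is a coatom. If $s\in A$, pick $m=m_s^i\neq s'$; then $m=s\vee m\equiv s'\vee m=1$. Now two of the coatoms $m_0^j$ differ from $m$, and each of them is congruent to $m_0^j\wedge m=0$. Their join is $1$, so $1\equiv 0$.
\end{proof}

For a Boolean space $P$ and a lattice $\Sigma$, we denote by $\Sigma[P]$ the lattice of locally constant functions from $P$ to $\Sigma$. For two locally constant functions $f,f'$, we write $[f\neq f']$ for the clopen set on which they differ.

\begin{lemma}\label{lem:power}
Let $\Sigma$ be a simple lattice with zero, let $s\in\Sigma$ be non-zero, and let $\theta\in\Con\Sigma[P]$. Then $f\mathrel\theta f'$ if, and only if, the function with value $s$ on $[f\neq f']$ and value $0$ elsewhere is $\theta$-congruent to $0$.
\end{lemma}
\begin{proof}
Partition $P$ into finitely many non-empty clopen sets on which $f$ and $f'$ are constant. The functions that are constant on each part form a finite power of $\Sigma$. On this sublattice, $\theta$ collapses some factors entirely and is trivial on the others. Both conditions say that $\theta$ collapses all factors on which $f$ and $f'$ differ.
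\end{proof}

The last construction is Hall--Dilworth gluing. Suppose that $I=[i_0,i_1]$ is a filter of a lattice $R$ and an ideal of a lattice $K_0$, and that $R\cap K_0=I$. Then $R\cup K_0$ is a lattice with ideal $R$ and filter $K_0$. For $r\in R$ and $k\in K_0$, the operations are given by
\begin{equation}\label{eq:glue}
r\vee k=(r\vee i_0)\vee k,\qquad r\wedge k=r\wedge(k\wedge i_1).
\end{equation}

\begin{lemma}\label{lem:glue}
Restriction is a bijection from $\Con(R\cup K_0)$ onto the set of pairs in $\Con R\times\Con K_0$ that agree on $I$.
\end{lemma}
\begin{proof}
A congruence is determined by the comparable pairs in it, and its classes are convex. If $r\in R$, $k\in K_0$ and $r\leq k$, then $r\leq r\vee i_0\leq k$ and $r\vee i_0\in I$. This gives injectivity. Given $\theta_R$ and $\theta_0$ that agree on $I$, glue $R/\theta_R$ and $K_0/\theta_0$ along the common image of $I$. By \eqref{eq:glue}, the natural map from $R\cup K_0$ to this lattice is a homomorphism. Its kernel restricts to $\theta_R$ and $\theta_0$.
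\end{proof}

\section{Commuting congruences and free lattices}\label{sec:main}

The following configuration records two pre-fixed points of a polynomial, lying in two different quotients of a lattice. Recall that unary lattice polynomials are order-preserving and compatible with all congruences.

\begin{definition}\label{def:ascent}
Let $K$ be a lattice and $\alpha,\beta\in\Con K$. An \emph{$(\alpha,\beta)$-ascent} consists of elements $c\leq b\leq a$ of $K$ and a unary polynomial $t$ over $K$ such that
\[
c\mathrel\alpha b\mathrel\beta a,\qquad t(a)\leq a \pmod\alpha,\qquad t(c)\leq c\pmod\beta.
\]
Its \emph{overflow} is the congruence $\bigvee_{k\geq 0}\Theta^+(t^k(c)\wedge b,\,c)$.
\end{definition}

The overflow always lies below $\alpha\cap\beta$, since $b\equiv c$ modulo $\alpha$ and $t^k(c)\leq c$ modulo $\beta$. Patching strengthens this bound to a compact one.

\begin{proposition}\label{prop:obstruction}
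Suppose that $K$ has a congruence-preserving extension in which $\overline\alpha$ and $\overline\beta$ commute. Then the overflow of any $(\alpha,\beta)$-ascent lies below a compact congruence $\gamma\subseteq\alpha\cap\beta$ of $K$.
\end{proposition}
\begin{proof}
Let $L$ be the extension, and regard $t$ as a polynomial over $L$. Since $(c,a)\in\overline\alpha\circ\overline\beta=\overline\beta\circ\overline\alpha$, pick $s\in L$ with $c\mathrel{\overline\beta}s\mathrel{\overline\alpha}a$. Consider the inequalities
\begin{equation}\label{eq:three}
c\leq s,\qquad t(s)\leq s,\qquad s\wedge b\leq c.
\end{equation}
They hold modulo $\overline\alpha$, where $s\equiv a$ and $b\equiv c$. They also hold modulo $\overline\beta$, where $s\equiv c$. Therefore the compact congruence
\[
\gamma':=\Theta^+(c,s)\vee\Theta^+(t(s),s)\vee\Theta^+(s\wedge b,c)
\]
of $L$ is contained in $\overline\alpha\cap\overline\beta$. Modulo $\gamma'$, the first two inequalities in \eqref{eq:three} give $t^k(c)\leq s$ for all $k$, by induction. The third then gives $t^k(c)\wedge b\leq c$. Take $\gamma$ to be the restriction of $\gamma'$ to $K$. It is compact because the extension is congruence-preserving.
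\end{proof}

The conclusion of Proposition~\ref{prop:obstruction} refers only to $K$. We show that it fails in the free lattice $\FL(3)$ on generators $x,y,z$, by means of a convergent sequence of quotients.

\begin{definition}\label{def:system}
Let $J:=\{u,u',r,w\}\cup\{\ell_1,\ell_2,\dots\}$. Let $C$ be the lattice of subsets of $J$ that are closed under the rules
\begin{gather}
\{u\}\to\ell_1,\qquad \{u',\ell_k\}\to\ell_{k+1}\ \ (k\text{ odd}),\qquad \{u,\ell_k\}\to\ell_{k+1}\ \ (k\text{ even}),\label{eq:ladder}\\
\{u'\}\to r,\qquad \{u,w\}\to r,\qquad \{u,r\}\to w.\label{eq:side}
\end{gather}
For $n\geq 2$, let $C_n$ be the lattice of those members of $C$ that are also closed under the rule $\{\ell_n\}\to w$. The assignment
\[
x\mapsto\{w,\ell_1,\ell_2,\dots\},\qquad y\mapsto\{u,\ell_1\},\qquad z\mapsto\{u',r\}
\]
takes values in every $C_n$. It thus defines homomorphisms $h\colon\FL(3)\to C$ and $h_n\colon\FL(3)\to C_n$.
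\end{definition}

Note that $C_n$ is closed under meets in $C$, but not under joins. However, no single element of $\FL(3)$ detects the difference for large $n$.

\begin{lemma}\label{lem:converge}
For each $s\in\FL(3)$, we have $h_n(s)=h(s)$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Call $T\in C$ \emph{tame} if $w\in T$ or $T$ contains only finitely many of the $\ell_k$. An intersection of two tame sets is tame. Now let $T,T'$ be tame, and suppose that $w\notin T\vee T'$. Then $T\cup T'$ contains only finitely many $\ell_k$. By \eqref{eq:side}, the set $T\vee T'$ does not contain both $u$ and $u'$. Two consecutive steps of \eqref{eq:ladder} require both of these points, so $T\vee T'$ contains only finitely many $\ell_k$. Thus the tame sets form a sublattice of $C$. It contains the images of the generators, and hence the image of $h$.

A tame set belongs to $C_n$ for all large $n$. We conclude by induction on terms. The case of a meet is immediate. If $h_n$ agrees with $h$ at $s$ and $s'$, and $h(s\vee s')\in C_n$, then $h(s\vee s')$ is also the least member of $C_n$ containing $h(s)\cup h(s')$. So it equals $h_n(s\vee s')$.
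\end{proof}

The sets $J_\alpha:=\{u,u',\ell_1,\ell_2,\dots\}$ and $J_\beta:=\{u,u',r,w\}$ satisfy the hypothesis of Lemma~\ref{lem:rules} for the rules \eqref{eq:ladder} and \eqref{eq:side}. We thus obtain congruences $\alpha$ and $\beta$ of $\FL(3)$, namely the kernels of $s\mapsto h(s)\cap J_\alpha$ and $s\mapsto h(s)\cap J_\beta$. Since $J=J_\alpha\cup J_\beta$, we have $\alpha\cap\beta=\ker h$. Put
\[
a:=x,\qquad b:=x\wedge\bigl(y\vee(z\wedge(x\vee y))\bigr),\qquad c:=x\wedge y,
\]
and
\begin{equation}\label{eq:t}
t(\xi):=x\wedge\bigl(y\vee(x\wedge(z\vee\xi))\bigr).
\end{equation}

\begin{lemma}\label{lem:ascent}
The elements $c,b,a$ and the polynomial $t$ form an $(\alpha,\beta)$-ascent. For all sufficiently large odd $n$, its overflow is not contained in $\ker h_n$.
\end{lemma}
\begin{proof}
Clearly $c\leq b\leq a$ and $t(a)\leq a$. We have $h(x\vee y)=J\setminus\{u'\}$, and so $h(z\wedge(x\vee y))=\{r\}$. The join of this set with $h(y)$ is $\{u,\ell_1,r,w\}$. Hence
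\[
h(c)=\{\ell_1\},\qquad h(b)=\{w,\ell_1\},\qquad h(a)=\{w,\ell_1,\ell_2,\dots\},
\]
which shows that $c\mathrel\alpha b\mathrel\beta a$. Next, $h(z\vee c)=\{u',r,\ell_1,\ell_2\}$, whose meet with $h(x)$ is $\{\ell_1,\ell_2\}$. Joining with $h(y)$ gives $\{u,\ell_1,\ell_2,\ell_3\}$, so $h(t(c))=\{\ell_1,\ell_2,\ell_3\}$. This set misses $J_\beta$, and therefore $t(c)\mathrel\beta c$.

For the second statement, let $n=2k+1$ be so large that $h_n(b)=h(b)$ and $h_n(c)=h(c)$. By \eqref{eq:ladder} and induction on $j$, we have $\ell_{2j+1}\in h_n(t^j(c))$ for all $j\geq 0$. In particular $\ell_n\in h_n(t^k(c))$. As this set lies in $C_n$, it contains $w$. Thus $w$ belongs to $h_n(t^k(c)\wedge b)$ but not to $h_n(c)$.
\end{proof}

The two lemmas combine with Proposition~\ref{prop:obstruction} to give the main result.

\begin{theorem}\label{thm:main}
The free lattice on three generators has no congruence-permutable congruence-preserving extension.
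\end{theorem}
\begin{proof}
Suppose that it has one. By Proposition~\ref{prop:obstruction}, the overflow of the ascent in Lemma~\ref{lem:ascent} lies below a compact congruence $\gamma\subseteq\alpha\cap\beta=\ker h$. Pick finitely many pairs generating $\gamma$. By Lemma~\ref{lem:converge}, they all lie in $\ker h_n$ when $n$ is large. Hence $\ker h_n$ contains the overflow for all large $n$, contradicting Lemma~\ref{lem:ascent}.
\end{proof}

\begin{corollary}\label{cor:free}
The free lattice on $\kappa\geq 1$ generators has a congruence-permutable congruence-preserving extension if, and only if, $\kappa\leq 2$.
\end{corollary}
\begin{proof}
For $\kappa\leq 2$ the free lattice is Boolean, and so is itself congruence-permutable. For $\kappa\geq 3$ it has $\FL(3)$ as a quotient. It remains to observe that, if $L$ is a congruence-permutable congruence-preserving extension of $K$, then $L/\overline\theta$ is one of $K/\theta$, for any $\theta\in\Con K$.
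\end{proof}

\section{Lattices with a prescribed congruence lattice}\label{sec:spectrum}

The proof of Theorem~\ref{thm:main} exploits the failure of compactness of $\alpha\cap\beta$. We now show that, in the countable case, any such failure can be exploited. Throughout this section, $S$ is a countable distributive semilattice and $\alpha,\beta\in S$ are elements without a meet. We put $U:=\dn\alpha\cap\dn\beta$ and fix a cofinal sequence $\delta_0\leq\delta_1\leq\cdots$ in $U$.

We first represent $S$ over a Boolean space. Representations of this kind go back to Schmidt \cite{Sch}, and the use of limits of finite Boolean semilattices is as in \cite{GoW}. By Pudl\'ak's lemma \cite{Pud}, every finite subset of a distributive semilattice lies in a finite distributive subsemilattice. So $S$ is the union of a chain $D_1\subseteq D_2\subseteq\cdots$ of finite distributive subsemilattices containing $0$, $\alpha$ and $\beta$. Let $V_0:=\{\alpha,\beta\}$. For $n\geq 1$, let $V_n$ be the set of non-zero join-irreducible elements of $D_n$.

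A \emph{path} is a finite or infinite sequence $v_0\geq v_1\geq\cdots$ with $v_n\in V_n$. The \emph{successors} of $v\in V_n$ are the elements of $V_{n+1}$ below $v$, and their join is $v$. As the elements of $V_m$ are join-prime in $D_m$, it follows that, for $m>n$, any path ending at $v\in V_n$ can be continued to any element of $V_m$ below $v$. It also follows that $S$ is the direct limit of the power sets of the $V_n$, along the maps that send a set to its set of successors. The limit maps are $\Gamma\mapsto\bigvee\Gamma$.

Let $P$ be the Boolean space of infinite paths. It is the disjoint union of the sets $P_\alpha$ and $P_\beta$ of paths starting at $\alpha$ and at $\beta$. Each finite path determines a clopen \emph{cylinder}, consisting of its infinite continuations.

\begin{lemma}\label{lem:R}
There are a countable locally finite lattice $R$ with $\Conc R\cong S$, and a filter of $R$ isomorphic to $\Clop P$, with the following property. Under these identifications,
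\[
\Theta(W,W')=\mu(W\mathbin\triangle W')\quad\text{for all }W,W'\in\Clop P,
\]
where $\mu\colon\Clop P\to S$ preserves finite joins and sends the cylinder of a finite path to the last term of that path.
\end{lemma}
\begin{proof}
We define finite simple lattices $\Sigma_{n,v}$, for $v\in V_n$, by recursion. Let $\Sigma_{0,v}$ be the two-element lattice. For $v'\in V_{n+1}$, put
\[
\Sigma_{n+1,v'}:=\Bigl(\,\prod\{\Sigma_{n,v}\mid v\in V_n,\ v\geq v'\}\Bigr)^{+},
\]
as in Lemma~\ref{lem:simple}. Let $R_n:=\prod_{v\in V_n}\Sigma_{n,v}$. Map $R_n$ to $R_{n+1}$ by using, in coordinate $v'$, the projection onto the product displayed above. Every $v$ has a successor, so this map is an embedding. The congruence lattice of $R_n$ is the power set of $V_n$, and the embedding induces the successor map. Hence the union $R'$ of the $R_n$ satisfies $\Conc R'\cong S$.

Let $e$ be the top element of $R_0$. The displayed product is an ideal of $\Sigma_{n+1,v'}$. By induction, the interval $[0,e]$ of $R_n$ is therefore the power set of the set of paths ending in $V_n$. A path ending at $v$ is non-zero in coordinate $v$ only, and the embedding sends it to the set of its one-step continuations. Thus the interval $[0,e]$ of $R'$ is $\Clop P$, and $\mu(W):=\Theta(\emptyset,W)$ has the stated properties. Finally, take $R$ to be the order dual of $R'$, and identify the dual of $\Clop P$ with $\Clop P$ by complementation.
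\end{proof}

In particular, $\mu(P_\alpha)=\alpha$ and $\mu(P_\beta)=\beta$. The next lemma turns the absence of a meet into a sequence with two limits.

\begin{lemma}\label{lem:twolimits}
There are points $p\in P_\alpha$ and $q\in P_\beta$ and, for each $n\geq 2$, a clopen set $O_n\subseteq P_\alpha$ and a continuous map $\iota_n\colon O_n\to P_\beta$, such that:
\begin{enumerate}
\item every neighbourhood of $p$ contains $O_n$, and every neighbourhood of $q$ contains $\iota_n(O_n)$, for all large $n$;
\item $\mu(\iota_n^{-1}(W))\leq\mu(W)$ for all $W\in\Clop P$;
\item $\mu(O_n)\nleq\delta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(v,v')$ of elements of $S$ \emph{large} if no element of $U$ is an upper bound of $\dn v\cap\dn v'$. The pair $(\alpha,\beta)$ is large, because $U$ is not principal. For $v,v'\in V_n$, distributivity of $\Id S$ shows that $\dn v\cap\dn v'$ is the join of the finitely many ideals $\dn v_1\cap\dn v_1'$, where $v_1$ and $v_1'$ range over the successors of $v$ and $v'$. So a large pair has a large pair of successors. Pick paths $p\in P_\alpha$ and $q\in P_\beta$ such that $(p_n,q_n)$ is large for all $n$.

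Given $n$, pick $\gamma\leq p_n,q_n$ with $\gamma\nleq\delta_n$, and $m>n$ with $\gamma\in D_m$. Some $v\in V_m$ satisfies $v\leq\gamma$ and $v\nleq\delta_n$. Continue $(p_0,\dots,p_n)$ and $(q_0,\dots,q_n)$ to paths $\pi$ and $\pi'$ ending at $v\in V_m$. Let $O_n$ be the cylinder of $\pi$, and let $\iota_n$ replace the initial segment $\pi$ by $\pi'$. Items 1 and 3 are immediate. The map $\iota_n$ is a homeomorphism onto the cylinder of $\pi'$ which matches subcylinders having the same last term. It therefore preserves $\mu$, and this gives item 2.
\end{proof}

We now place the rules \eqref{eq:ladder} over $P_\beta$ and a diamond over $P_\alpha$. Let $H_0$ be the set of subsets of $\{u,u',\ell_1,\ell_2,\dots\}$ that are closed under \eqref{eq:ladder} and contain either finitely many or all of the $\ell_k$. A join of two such sets contains all the $\ell_k$ if one of the two does, or if their union contains both $u$ and $u'$. Otherwise it contains finitely many. So $H_0$ is a countable lattice, and $H:=H_0^+$ is a countable simple lattice. We write $\lambda_n$ for its atom $\{\ell_n\}$.

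Denote the atoms of $M_3$ by $\sx,\sy,\sz$, and define $\varphi\colon H\to M_3$ as follows. For $T\in H_0$, let $\varphi(T)$ be the join of $\sy$ if $u\in T$, of $\sz$ if $u'\in T$, and of $\sx$ if $T$ contains all the $\ell_k$. Outside $H_0$, let $\varphi$ have value $1$. By the description of joins just given, and since $\sx\leq\sy\vee\sz$, the map $\varphi$ preserves finite joins. Moreover, for $T\in H$,
\begin{equation}\label{eq:tame}
\text{if }\sx\nleq\varphi(T),\text{ then }\lambda_n\leq T\text{ for only finitely many }n.
\end{equation}

\begin{definition}\label{def:K0}
Regard the elements of $M_3[P_\alpha]\times H[P_\beta]$ as functions on $P$. Let $G$ consist of those functions $F$ for which
\begin{equation}\label{eq:germ}
\varphi(F(q))\leq F(p).
\end{equation}
For $n\geq 2$, call $F\in G$ \emph{$n$-correct} if, for all $o\in O_n$,
\[
\lambda_n\leq F(\iota_n(o))\quad\text{implies}\quad\sx\leq F(o).
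\]
Let $K_0$ be the set of those $F\in G$ that are $n$-correct for all $n\geq 2$.
\end{definition}

Since $\varphi$ preserves joins, $G$ is a countable sublattice of the product. Condition \eqref{eq:germ} is an order relation from $P_\beta$ to $P_\alpha$ with nothing in between. For distributive lattices, relations without an interpolant are exactly what prevents two congruences from commuting \cite[Lem.~5.4]{GvG}, and they play the same role here.

\begin{lemma}\label{lem:K0}
Under the pointwise order, $K_0$ is a bounded lattice. Its meets are pointwise, and its joins are pointwise on $P_\beta$. For every ideal $\mathcal J$ of $S$, the relation
\[
\theta_{\mathcal J}:=\{(F,F')\mid\mu([F\neq F'])\in\mathcal J\}
\]
is a congruence of $K_0$.
\end{lemma}
\begin{proof}
We first show that every $F\in G$ is $n$-correct for all large $n$. By Lemma~\ref{lem:twolimits}.1, for large $n$ the function $F$ has the value $F(p)$ on $O_n$ and the value $F(q)$ on $\iota_n(O_n)$. If $\sx\leq F(p)$, we are done. Otherwise $\sx\nleq\varphi(F(q))$ by \eqref{eq:germ}, and then \eqref{eq:tame} gives $\lambda_n\nleq F(q)$ for large $n$.

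Let $N$ be a finite set containing all $n\geq 2$ for which $F$ is not $n$-correct. For each $n\in N$ and each $o\in O_n$ with $\lambda_n\leq F(\iota_n(o))$, replace $F(o)$ by $F(o)\vee\sx$. The resulting function $\widehat F$ is locally constant and agrees with $F$ on $P_\beta$. It is the least element of $K_0$ above $F$. The set $K_0$ contains the two bounds of $G$ and is closed under pointwise meets. Hence it is a bounded lattice, whose join is the pointwise join followed by $F\mapsto\widehat F$.

The formula for $\theta_{\mathcal J}$ defines a congruence of $G$. It remains to see that this congruence is compatible with $F\mapsto\widehat F$. Given $F,F'\in G$, use the same finite set $N$ for both. Then
\[
[\widehat F\neq\widehat{F'}]\subseteq[F\neq F']\cup\bigcup_{n\in N}\iota_n^{-1}([F\neq F']).
\]
By Lemma~\ref{lem:twolimits}.2, we obtain $\mu([\widehat F\neq\widehat{F'}])\leq\mu([F\neq F'])$.
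\end{proof}

For $W\in\Clop P$, let $e_W$ be the function with value $\sx$ on $W\cap P_\alpha$, value $\lambda_1$ on $W\cap P_\beta$, and value $0$ elsewhere. It belongs to $K_0$, since $\varphi(\lambda_1)=0$ and correctness involves only $\lambda_n$ with $n\geq 2$. As $\sx$ and $\lambda_1$ are atoms, the $e_W$ form an ideal $I$ of $K_0$ isomorphic to $\Clop P$. Let $b\in K_0$ be the function with value $1$ on $P_\alpha$ and value $0$ on $P_\beta$.

\begin{lemma}\label{lem:determine}
Every congruence of $K_0$ is determined by its restriction to $I$.
\end{lemma}
\begin{proof}
Let $\theta\in\Con K_0$ and $F\leq F'$ in $K_0$. Let $F''$ be the function that agrees with $F'$ on $P_\alpha$ and with $F$ on $P_\beta$. It belongs to $K_0$, because increasing a function on $P_\alpha$ preserves all conditions in Definition~\ref{def:K0}. We have
\begin{align*}
F&=F\vee(F\wedge b),& F''&=F\vee(F'\wedge b),\\
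F''&=F'\wedge(F\vee b),& F'&=F'\wedge(F'\vee b).
\end{align*}
Hence $F\mathrel\theta F'$ if, and only if, both $(F\wedge b)\mathrel\theta(F'\wedge b)$ and $(F\vee b)\mathrel\theta(F'\vee b)$.

The intervals $[0,b]$ and $[b,1]$ of $K_0$ are isomorphic to $M_3[P_\alpha]$ and $H[P_\beta]$, respectively. Put $W:=[F\neq F']\cap P_\alpha$ and $W':=[F\neq F']\cap P_\beta$. By Lemma~\ref{lem:power}, the two conditions above are equivalent to $e_W\mathrel\theta 0$ and $(e_{W'}\vee b)\mathrel\theta b$. Since $e_{W'}\wedge b=0$, the latter is equivalent to $e_{W'}\mathrel\theta 0$.
\end{proof}

Let $K$ be the countable lattice obtained by gluing $R$ and $K_0$, where $W$ in the filter $\Clop P$ of $R$ is identified with $e_W\in I$.

\begin{proposition}\label{prop:K}
The following hold.
\begin{enumerate}
\item The lattice $K$ is a congruence-preserving extension of $R$, so that $\Conc K\cong S$. Under this isomorphism, $\Theta(F,F')=\mu([F\neq F'])$ for all $F,F'\in K_0$.
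\item The lattice $K$ has no congruence-preserving extension in which $\overline\alpha$ and $\overline\beta$ commute.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $\mathcal J$ be an ideal of $S$. By Lemma~\ref{lem:R}, the corresponding congruence of $R$ agrees with $\theta_{\mathcal J}$ on $I$. By Lemma~\ref{lem:determine}, it agrees on $I$ with no other congruence of $K_0$. Lemma~\ref{lem:glue} now shows that it has a unique extension to $K$, and that this extension restricts to $\theta_{\mathcal J}$ on $K_0$. Both claims follow.

2. Let $c$ and $a$ be the bottom and top of $K_0$. By the first item, $\Theta(c,b)=\alpha$ and $\Theta(b,a)=\beta$. Define $x,y,z\in K_0$ to be constant on $P_\alpha$ and on $P_\beta$, with the following values:
\[
\begin{array}{c|ccc}
 & x & y & z\\ \hline
P_\alpha & \sx & \sy & \sz\\
P_\beta & \{\ell_1,\ell_2,\dots\} & \{u,\ell_1\} & \{u'\}
\end{array}
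\]
These functions satisfy \eqref{eq:germ} with equality. They are $n$-correct for all $n\geq 2$, since $x$ has value $\sx$ on $P_\alpha$, while the values of $y$ and $z$ on $P_\beta$ do not contain $\ell_n$. Define $t$ by the formula \eqref{eq:t}. Then $t(a)\leq a$. Also $x\wedge z=c$, so $t(c)=x\wedge y$, which differs from $c$ only on $P_\beta$. Thus $c,b,a,t$ form an $(\alpha,\beta)$-ascent in $K$.

The operations of $K_0$ are pointwise on $P_\beta$. By \eqref{eq:ladder}, for $k\geq 1$ the function $t^k(c)$ therefore has the constant value $\{\ell_1,\dots,\ell_{2k-1}\}$ on $P_\beta$. For $n\geq 2$, the function $t^n(c)$ is $n$-correct, so its values on $O_n$ are at least $\sx$. Hence $t^n(c)\wedge b$ differs from $c$ everywhere on $O_n$, and the overflow contains $\mu(O_n)$. Any compact congruence below $\alpha$ and $\beta$ lies below some $\delta_n$ with $n\geq 2$. By Lemma~\ref{lem:twolimits}.3, it cannot contain the overflow. The claim follows from Proposition~\ref{prop:obstruction}.
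\end{proof}

We drop the standing assumption on $S$ to state the resulting characterization.

\begin{theorem}\label{thm:char}
For a countable distributive semilattice $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is a lattice;
\item every lattice $K$ with $\Conc K\cong S$ has a relatively complemented congruence-preserving extension;
\item every countable lattice $K$ with $\Conc K\cong S$ has a congruence-permutable congruence-preserving extension.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is Theorem~\ref{thm:wehrung}. (2) $\Rightarrow$ (3) holds because relatively complemented lattices are congruence-permutable. If (1) fails, then two elements of $S$ have no meet, and Proposition~\ref{prop:K} provides a lattice refuting (3).
\end{proof}

\section{Applications to sheaves and complemented extensions}\label{sec:applications}

We close by translating the two theorems into the settings from which the problem and the method came.\\

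{\bf Soft sheaves.}
For a compact ordered space $Y$, write $Y^\uparrow$ and $Y^\downarrow$ for the stably compact spaces given by its open up-sets and its open down-sets. By \cite[Cor.~3.11]{GvG}, soft sheaf representations of an algebra $A$ over $Y^\uparrow$ correspond, up to isomorphism, to maps $\psi$ from the frame of open sets of $Y^\downarrow$ to $\Con A$ that preserve finite meets and arbitrary joins and whose values commute pairwise. Call such a representation \emph{full} if $\psi$ is surjective.

\begin{corollary}\label{cor:sheaf}
No congruence-preserving extension of $\FL(3)$ has a full soft sheaf representation. For a countable distributive semilattice $S$, every countable lattice $K$ with $\Conc K\cong S$ has a congruence-preserving extension with a full soft sheaf representation if, and only if, $S$ is a lattice.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:char}, it suffices to show that a lattice $L$ has a full soft sheaf representation exactly when it is congruence-permutable. Necessity is immediate from the result just quoted. For sufficiency, let $D$ be the bounded sublattice of $\Con L$ generated by $\Conc L$, and let $Y$ be the Priestley space of $D$. The frame of open sets of $Y^\downarrow$ is $\Id D$. The map $\Id D\to\Con L$ sending an ideal to its join is surjective and preserves arbitrary joins. It preserves finite meets because $\Con L$ is a frame.
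\end{proof}

If $S$ has a top element, then $S$ is a lattice exactly when $\Id S$ is the frame of a stably compact space. So, for countable $S$ with a top element, stable compactness of the spectrum is precisely the condition that guarantees such an extension.\\

{\bf Complemented extensions.}
Relatively complemented lattices and sectionally complemented lattices are congruence-permutable \cite{TW01}. Hence $\FL(3)$ has no congruence-preserving extension of either kind, and the theorems of \cite{GS,GLW} do not extend to all finitely generated lattices.

The congruence lattice of a counterexample can be very small. Let $S$ consist of a chain of type $\omega$, two incomparable upper bounds of this chain, and a top element. By Theorem~\ref{thm:char}, there is a countable lattice with no congruence-permutable congruence-preserving extension whose congruence lattice is a chain of type $\omega$ followed by a four-element Boolean lattice. On the other hand, the lattice $R$ of Lemma~\ref{lem:R} is countable and locally finite, so it has a relatively complemented congruence-preserving extension by \cite{GLW}. Thus $R$ has two congruence-preserving extensions, one of them relatively complemented, which cannot be amalgamated into a congruence-preserving extension that is congruence-permutable.\\

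{\bf Other varieties.}
Our obstruction needs an infinite iteration, so it cannot occur in a locally finite variety. For non-distributive locally finite varieties, the bound $\aleph_1$ of \cite{GW} is optimal by \cite{GLW}. The lattices constructed here are not modular, and we do not know whether every countable modular lattice has a congruence-permutable congruence-preserving extension. We also leave open whether every countable lattice has a congruence $3$-permutable congruence-preserving extension.

\end{document}
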